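\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Keylemma}[theorem]{Key Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\U}{\mathcal U}
\newcommand{\fpt}{\operatorname{fpt}}

\title{Strata of the F-pure threshold for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $F$-pure threshold divides the smooth hypersurfaces of degree $d$ in $\mathbb P^{n-1}$ into finitely many strata, and Smith and Vraciu found its value on the open one. We bound the codimension of every stratum, in every characteristic, and find all strata of codimension one. This proves a conjecture of Smith and Vraciu and extends it to any number of variables. In two variables, we show that every stratum is smooth and compute its codimension. We also find the smallest $F$-pure threshold of a reduced form of degree $d$, for all $d$ outside a sparse set of odd degrees larger than $2p$. Finally, we list all thresholds of reduced binary forms when $d$ is even, $p\gg0$, and $-1$ is not a power of $p$ modulo $d/2$.
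\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

Consider the homogeneous polynomials of degree $d$ in $n$ variables over $k$, where $d\geq n\geq 2$. Their $F$-pure thresholds take finitely many values, all at most $\frac nd$. So the polynomials defining smooth hypersurfaces fall into finitely many locally closed \emph{strata}. Write
\begin{equation}\label{division}
np^e=dN_e+r_e\qquad\text{with } 1\leq r_e\leq d.
\end{equation}
The main theorem of Smith and Vraciu \cite[Theorem 4.2]{SV} identifies the open stratum: the generic threshold is $N_e/p^e$ for the first $e$ with $r_e<n$, and is $\frac nd$ if there is no such $e$. The same formula arises in earlier work of Hern\'andez, Teixeira and Witt on critical exponents \cite[\S3]{HTW}.

We extend this theorem to the smaller strata. If a stratum has threshold $\frac Mq<\frac nd$, in lowest terms, and $r=nq-dM$, then its codimension is at least
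$$\min(r-n+1,\ d+1);$$
see Theorem \ref{codim}. The generic formula is the codimension zero case of this bound. In codimension one, we show that there is at most one stratum, decide when it exists, and find its threshold and its equation; see Theorem \ref{divisor}. For $n=2$ this proves \cite[Conjecture 6.1]{SV}, which Smith and Vraciu had established when the truncation is at the first or second place.

More can be said in two variables. Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang \cite[Theorem 4.4]{HNWZ} showed that the threshold of a reduced binary form is $\frac 2d$ or one of the numbers $N_e/p^e$, and gave necessary conditions on $e$. We prove that the stratum with threshold $N_e/p^e$ in lowest terms, when non-empty, is \emph{smooth of codimension exactly $r_e-1$}. We also give a new obstruction to non-emptiness, and a rule producing new strata from known ones; see Theorem \ref{binary}. For even $d$ and $p\gg 0$, Theorem \ref{even} shows that the conditions of \cite{HNWZ} are sufficient whenever $-1$ is not a power of $p$ modulo $\frac d2$.

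We then turn to the smallest threshold of a reduced form of degree $d$. The bound $\frac1{d-1}$ of \cite{extremal} is attained only when $d-1$ is a power of $p$. Smith and Vraciu improved it, and suggested what the exact minimum should be \cite[\S8]{SV}. Theorem \ref{minimum} confirms their prediction, in any number of variables, if $d$ is even, if $d<2p$, or if $p\leq3$. It also covers all other degrees, apart from at most $\frac{p-3}{2}$ for each power of $p$.

We do not settle those exceptional degrees, and we do not decide in general which strata of binary forms are non-empty. Remark \ref{open} describes what is left.

Several of our tools come from earlier work. Differentiating a relation $f^M\in\m^{[q]}$ is the method of Bhatt and Singh \cite{BS} and of \cite{HNWZ}. Our use of it is to control the tangent space of a stratum, following the model of Green's and Voisin's bounds for the Noether--Lefschetz locus \cite{Green, Voisin}. Legendre polynomials were connected to thresholds of binary forms by Pagi \cite{Pagi}. We count their common roots by Stepanov's method, which was applied to other questions on truncated hypergeometric series in \cite{GW}.

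\section{Preliminaries on thresholds and truncations}

Let $S=k[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. The letter $q$ denotes a power of $p$, and $\m^{[q]}=(x_1^q,\dots,x_n^q)$. This ideal is stable under linear changes of coordinates and under partial differentiation. Also, $g\in\m^{[q]}$ if and only if $g^p\in\m^{[pq]}$.

\begin{definition}
The $F$-pure threshold of a non-constant form $f$ is
$$\fpt(f)=\inf\left\{\tfrac Mq\ \middle|\ f^M\in\m^{[q]}\right\}.$$
\end{definition}

Fix $d\geq n\geq2$. Let $X_{\leq\lambda}\subseteq\mathbb P(S_d)$ be the set of forms with threshold at most $\lambda$. We use the following facts from \cite[2.2, 3.1, 3.6]{SV}.

\begin{prop}\label{basic}
Let $f$ range over the non-zero forms of degree $d$.
\begin{enumerate}
\item $0<\fpt(f)\leq\frac nd$.
\item $f^M\in\m^{[q]}$ if and only if $\fpt(f)\leq\frac Mq$.
\item The threshold takes finitely many values, and each $X_{\leq\lambda}$ is closed.
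\end{enumerate}
\end{prop}

Let $\U\subset\mathbb P(S_d)$ be the dense open set of forms defining smooth hypersurfaces, and let $\U_\lambda=\{f\in\U\mid\fpt(f)=\lambda\}$. A \emph{stratum} is a non-empty $\U_\lambda$. By Proposition \ref{basic}, it is open in $X_{\leq\lambda}$.

Suppose $r=nq-dM\geq1$. The \emph{equations} of $X_{\leq M/q}$ are the coefficients in $f^M$ of the monomials outside $\m^{[q]}$. Their number is
\begin{equation}\label{count}
\dim (S/\m^{[q]})_{dM}=\dim (S/\m^{[q]})_{r-n}\leq\binom{r-1}{n-1}.
\end{equation}

\begin{lemma}\label{colon}
Let $g\notin\m^{[q]}$ be a form. Then $S/(\m^{[q]}:g)$ is an Artinian Gorenstein ring of socle degree $n(q-1)-\deg g$. If $n=2$, then $\m^{[q]}:g$ is generated by two forms whose degrees add up to $2q-\deg g$.
\end{lemma}

\begin{proof}
Multiplication by $g$ embeds this ring in $S/\m^{[q]}$, whose socle is one-dimensional of degree $n(q-1)$. A Gorenstein ideal of height two is a complete intersection.
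\end{proof}

\subsection*{Truncations}
With notation as in (\ref{division}), put $\lambda_e=N_e/p^e$. This is the $e$-th truncation of the non-terminating base $p$ expansion of $\frac nd$. We have $N_0=0$ and $r_0=n$. The $e$-th digit $\alpha_e=N_e-pN_{e-1}$ lies between $0$ and $p-1$, and
\begin{equation}\label{digit}
d\alpha_e=pr_{e-1}-r_e.
\end{equation}
If $p\nmid N_e$, then $\lambda_j<\lambda_e$ for all $j<e$.

\begin{lemma}\label{period}
Let $e\geq1$ and $q=p^e$.
\begin{enumerate}
\item[(a)] If $r_e<n$, then every form of degree $d$ has threshold at most $\lambda_e$.
\item[(b)] If $r_e=n$, let $H(f)$ be the coefficient of $(x_1\cdots x_n)^{q-1}$ in $f^{N_e}$. Then $\fpt(f)\leq\lambda_e$ if $H(f)=0$, and $\fpt(f)=\frac nd$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $X_{\leq\lambda_e}$ has no equations. In case (b), its only equation is $H$. If $H(f)\neq0$, induction on $i$ shows that $f^{N_e(1+q+\dots+q^{i-1})}$ is a non-zero multiple of $(x_1\cdots x_n)^{q^i-1}$ modulo $\m^{[q^i]}$. Hence $\fpt(f)\geq N_e/(q-1)=\frac nd$.
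\end{proof}

\section{The codimension of a stratum}

How large can a stratum be? The answer depends on the distance from its threshold to $\frac nd$, measured in units of $\frac1{dq}$.

\begin{theorem}\label{codim}
Let $\U_\lambda$ be a stratum with $\lambda<\frac nd$. Then $\lambda=\frac Mq$ for some power $q>1$ of $p$ and some $M$ prime to $p$. Put $r=nq-dM$. The codimension $c$ of each irreducible component of $\U_\lambda$ satisfies
$$\min(r-n+1,\ d+1)\ \leq\ c\ \leq\ \binom{r-1}{n-1}.$$
\end{theorem}

\begin{remark}
The assertion about the denominator is \cite[Theorem 3.5]{HNWZ} when $p\nmid d$. We include its short proof so as to cover all $p$.
\end{remark}

The proof rests on a description of the tangent space to a stratum.

\begin{Keylemma}\label{key}
Let $f\in\U$, let $q>1$, and let $M$ be a positive integer prime to $p$. Suppose that $f^M\in\m^{[q]}$ and $f^{M-1}\notin\m^{[q]}$. Put $r=nq-dM$ and $I=\m^{[q]}:f^{M-1}$, and let $h$ be the Hilbert function of $S/I$.
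\begin{enumerate}
\item[(a)] The ideal $I$ contains $f$ and its partial derivatives, and $r\leq(n-1)d$.
\item[(b)] The Jacobian matrix of the equations of $X_{\leq M/q}$ has rank $h(d)=h(r-n)$ at $f$.
\item[(c)] $h(d)\geq\min(r-n+1,d+1)$.
\end{enumerate}
\end{Keylemma}

\begin{proof}
By Lemma \ref{colon}, $S/I$ is Gorenstein of socle degree $d+r-n$.

(a) Clearly $f\in I$. Differentiating $f^M\in\m^{[q]}$ gives $Mf^{M-1}\partial_if\in\m^{[q]}$, so $\partial_if\in I$. Since $f\in\U$, the forms in $I_d$ have no common zero in $\mathbb P^{n-1}$. So $I_d$ contains a regular sequence of length $n$, and $d+r-n\leq n(d-1)$.

(b) The derivative at $f$ of the map $S_d\to(S/\m^{[q]})_{dM}$, $f\mapsto f^M$, is $g\mapsto Mf^{M-1}g$. Its kernel is $I_d$, so its rank is $h(d)$. Gorenstein symmetry gives $h(d)=h(r-n)$.

(c) We use the following case of the theorems of Macaulay and Gotzmann \cite[4.2.10, 4.3.3]{BH}. Let $J$ be generated in degree $a$, with $\dim(S/J)_a=c\leq a$. Then $\dim(S/J)_{a+1}\leq c$, and equality forces $\dim(S/J)_{a'}=c$ for all $a'\geq a$.

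For $a\geq d$, the ideal generated by $I_a$ is $\m$-primary. Therefore $h(a+1)<h(a)$ whenever $a\geq d$ and $0<h(a)\leq d$. So if $c=h(d)$ is at most $d$, then $h(d+c)=0$. This means that $d+c$ exceeds the socle degree, that is, $c\geq r-n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
Take $f\in\U_\lambda$. For large $i$, write $\lceil\lambda p^i\rceil/p^i=M/q$ in lowest terms. Then $\frac{M-1}{q}<\lambda\leq\frac Mq<\frac nd\leq1$, so Key Lemma \ref{key} applies. Part (a) gives
$$\frac nd-\frac Mq\leq\frac{n-1}{q}.$$
As $i$ grows, the left side tends to $\frac nd-\lambda>0$. So $q$ stays bounded, and $\lambda=M/q$ for large $i$.

The stratum is open in $X_{\leq M/q}$. The upper bound on $c$ now follows from (\ref{count}), and the lower bound from parts (b) and (c) of the Key Lemma.
\end{proof}

\section{Strata of codimension zero and one}

In this section we find every stratum that has a component of codimension at most one. We call such strata \emph{large}.

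\begin{theorem}\label{divisor}
Fix $d\geq n\geq2$, with $d\geq4$ if $n=2$. Let $e$ be the least positive integer with $r_e\leq n$.
\begin{enumerate}
\item[(a)] If there is no such $e$, the only large stratum is the dense stratum $\U_{n/d}$.
\item[(b)] If $r_e<n$, the only large stratum is the dense stratum $\U_{\lambda_e}$.
\item[(c)] If $r_e=n$, there are exactly two large strata: the dense stratum $\U_{n/d}$, and the stratum with threshold
$$\lambda_e=\frac nd\left(1-\frac1{p^e}\right).$$
The closure of the second in $\mathbb P(S_d)$ is the hypersurface $H=0$ of Lemma \ref{period}, and the polynomial $H$ is square-free.
\end{enumerate}
\end{theorem}

The statements about the dense stratum recover \cite[Theorem 4.2]{SV}. The case $n=2$ of (c) contains \cite[Conjecture 6.1]{SV}:

\begin{cor}
Let $d\geq4$ be prime to $p$, and let $e\geq1$ be minimal with $2p^e\equiv2\bmod d$. If $2p^j\not\equiv1\bmod d$ for all $j<e$, then some reduced binary form of degree $d$ has $F$-pure threshold $\frac{2p^e-2}{dp^e}$.
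\end{cor}

\begin{remark}
When $d=n$, we have $e=1$, and $H$ is the Hasse invariant. Bhatt and Singh \cite{BS} relate its order of vanishing to the threshold when $p$ is large.
\end{remark}

We need to know that $H$ does not vanish on the whole discriminant. For $n=2$, this is the main step in the proof of \cite[Theorem 5.6]{SV}. As in \cite[Key Lemma 4.8]{SV}, we build a monomial of $H$ one digit at a time.

\begin{lemma}\label{singular}
In case (c) of Theorem \ref{divisor}, $H(f)\neq0$ for some $f\notin\U$.
\end{lemma}

\begin{proof}
Define $v_0=n-1$, and $v_j=\min(r_j-1,\ pv_{j-1}-2\alpha_j)$ for $1\leq j\leq e$. We claim that $v_j\geq n-1$ for all $j$.

For $n\geq3$ this follows by induction, since $r_j\geq n$ and $p(n-1)-2(p-1)\geq n-1$. For $n=2$, the hypothesis $d\geq4$ and (\ref{digit}) give $p-2\alpha_1\geq r_1/2$. So $v_1\geq1$, and $v_1\geq2$ if $e>1$. If $v_{j-1}\geq2$, then $pv_{j-1}-2\alpha_j\geq2$. Hence $v_j\geq2$ for $0<j<e$, and $v_e\geq1$. This proves the claim.

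Starting from $u_0=(1,\dots,1)$, we choose vectors $u_j\in\mathbb Z_{>0}^n$ with $u_j\leq pu_{j-1}$ in each entry. We require that the first $n-1$ entries of $u_j$ add up to $v_j$, and that the last is $r_j-v_j$. The first requirement can be met because $n-1\leq v_j\leq pv_{j-1}$. For the second, note that $r_j-v_j$ is positive, and equals either $1$ or $p(r_{j-1}-v_{j-1})-(d-2)\alpha_j$. Since $r_e=n$, we end at $u_e=(1,\dots,1)$.

The monomial $x^{pu_{j-1}-u_j}$ has degree $d\alpha_j$, and degree at least $2\alpha_j$ in $x_1,\dots,x_{n-1}$. So it can be written as $\prod_\mu\mu^{c_{\mu j}}$ with $\sum_\mu c_{\mu j}=\alpha_j$, where $\mu$ runs over the monomials of degree $d$ in $(x_1,\dots,x_{n-1})^2$. Put $c_\mu=\sum_jc_{\mu j}p^{e-j}$. The exponents telescope to give
$$\prod_\mu\mu^{c_\mu}=(x_1\cdots x_n)^{p^e-1}.$$
The numbers $c_\mu$ add up to $N_e$ without carrying in base $p$, so their multinomial coefficient is non-zero modulo $p$. It is the coefficient of $\prod a_\mu^{c_\mu}$ in $H(\sum a_\mu\mu)$. Thus $H$ is non-zero at some form $\sum a_\mu\mu$, and every such form is singular at $[0:\dots:0:1]$.
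\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
Let $\U_\lambda$ be a large stratum with $\lambda<\frac nd$. In Theorem \ref{codim} we must have $1\leq r\leq n\leq d$. So $\lambda=\lambda_j$ for some $j\geq1$ with $r_j\leq n$. In particular, $e$ exists and $\lambda\geq\lambda_e$. By Lemma \ref{period}, $\lambda=\lambda_e$. Since some stratum is dense, (a) follows. So does (b), because in that case $\U_{n/d}$ is empty.

In case (c), Lemmas \ref{period} and \ref{singular} show that $\U_{n/d}$ is dense, and that the forms of smaller threshold make up the hypersurface $H=0$. The complement of $\U$ is irreducible, since it is swept out by the $GL_n$-translates of a linear space. By Lemma \ref{singular}, it therefore contains no component of this hypersurface. So the general point of each component lies in a large stratum, which must be $\U_{\lambda_e}$.

Finally, $p\nmid N_e$ by (\ref{digit}), since $r_e<pr_{e-1}$. By Key Lemma \ref{key}, the differential of $H$ is non-zero at each point of $\U_{\lambda_e}$. Hence $H$ is square-free.
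\end{proof}

\section{Strata of reduced polynomials in two variables}

From now on $S=k[x,y]$ and $d\geq4$, and $N_e,r_e,\lambda_e$ refer to $\frac2d$. The set $\U$ consists of the reduced forms. We say that an index $e\geq1$ \emph{occurs} if $p\nmid N_e$ and $\U_{\lambda_e}$ is non-empty.

\begin{theorem}\label{binary}
Every stratum other than $\U_{2/d}$ is $\U_{\lambda_e}$ for a unique index $e$ that occurs. Moreover:
\begin{enumerate}
\item[(a)] If $e$ occurs, then $\U_{\lambda_e}$ is smooth of pure codimension $r_e-1$.
\item[(b)] If $e$ occurs, then $r_e\leq d-2$, and for all $0<j<e$ we have
$$r_j\geq3\qquad\text{and}\qquad r_e\leq p^{e-j}\left\lfloor\frac{r_j}{2}\right\rfloor.$$
\item[(c)] Suppose $j$ occurs, and $e$ is the first index after $j$ with $r_e<r_j$. Then $e$ occurs, and $\U_{\lambda_j}$ lies in the closure of $\U_{\lambda_e}$.
\end{enumerate}
\end{theorem}

Applying (c) repeatedly gives a formula for the size of every sublevel set.

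\begin{cor}\label{formula}
Suppose some index occurs, and let $e_1$ be the first. For each $e\geq e_1$, the set of reduced forms with threshold at most $\lambda_e$ has codimension exactly
$$\min\{r_j\mid e_1\leq j\leq e\}-1.$$
\end{cor}

Theorem \ref{minimum} will identify $e_1$ for all but the exceptional degrees.

\begin{remark}
The opening sentence of Theorem \ref{binary} and the first two inequalities in (b) correspond to \cite[Theorem 4.4]{HNWZ}. The last inequality in (b) is new. It explains \cite[Example 5.2]{SV}, where $d=2p-3$ and the index $2$ does not occur: there $r_1=3$ and $r_2=p+3>p$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{binary}]
Let $f$ be reduced with $\fpt(f)<\frac2d$. Write $\fpt(f)=M/q$ as in Theorem \ref{codim}, and keep the notation of Key Lemma \ref{key}. By Lemma \ref{colon}, $I$ has two generators, of degrees $u\leq v$ with $u+v=d+r$. The forms in $I_d$ have no common zero, so $v\leq d$. Hence
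\begin{equation}\label{low}
I\text{ contains no non-zero form of degree less than }r.
\end{equation}
Some partial derivative of $f$ is non-zero, so $u\leq d-1$ and $r\leq d-1$. Suppose $r=d-1$. Then $d(M+1)=2q+1$, so $p\nmid d$, and the two partial derivatives have no common zero. This gives $v\leq d-1$ and $r\leq d-2$, a contradiction. Thus $1\leq r\leq d-2$. Writing $q=p^e$, we conclude that $M=N_e$ and $r=r_e$.

(a) By (\ref{low}), $h(r-2)=r-1$. So $X_{\leq\lambda_e}$ has at most $r-1$ equations, and their Jacobian matrix has rank $r-1$ at $f$.

(b) Let $0<j<e$. Since $\lambda_j<\fpt(f)<\frac2d$, Lemma \ref{period} shows that $r_j\geq3$. Also $f^{N_j}\notin\m^{[p^j]}$, so by Lemma \ref{colon} the ideal $\m^{[p^j]}:f^{N_j}$ contains a non-zero form $g$ of degree at most $\lfloor r_j/2\rfloor$. Put $Q=p^{e-j}$. Then $g^Qf^{QN_j}\in\m^{[q]}$ and $QN_j\leq N_e-1$, so $g^Q\in I$. Now (\ref{low}) gives $r_e\leq Q\deg g$.

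(c) Take $f\in\U_{\lambda_j}$, and let $Y$ be a component of $X_{\leq\lambda_e}\cap\U$ through $f$. By (\ref{count}), its codimension is at most $r_e-1$. The threshold of a general member of $Y$ is at least that of $f$. So a dense subset of $Y$ lies in $\U_{\lambda_i}$, for some $i$ that occurs and satisfies $j\leq i\leq e$. By (a), $r_i\leq r_e$. This forces $i=e$.
\end{proof}

\section{Even degrees in large characteristic}

A dimension count cannot detect a stratum that is smaller than an earlier one. In even degree we can find such strata inside a single pencil.

\begin{theorem}\label{even}
Fix an even degree $d=2b\geq4$, and let $p$ be sufficiently large in terms of $d$. Let $e_0$ be the least positive integer with $p^{e_0}\equiv\pm1\bmod b$. Then all of the indices $1,\dots,e_0$ occur.

In particular, if $p^{e_0}\equiv1\bmod b$, the $F$-pure thresholds of the reduced binary forms of degree $d$ are exactly $\frac2d$ and $\lambda_1,\dots,\lambda_{e_0}$.
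\end{theorem}

\begin{example}
Let $d=22$, and let $p\equiv3\bmod11$ be large. Then $r_1,\dots,r_5$ are $6,18,10,8,2$. Besides the dense stratum there are exactly five others, of codimensions $5,17,9,7,1$.
\end{example}

We use the quadratic form $g_z(X,Y)=(X+Y)\bigl(X-z(X+Y)\bigr)$, where $z\in k$. If $z\neq0,1$ and $p\nmid K$, then $g_z(x^K,y^K)$ is reduced and prime to $xy$. The coefficient of $(XY)^\alpha$ in $g_z^\alpha$ is the shifted Legendre polynomial
$$P_\alpha(z)=\sum_i\binom\alpha i\binom{\alpha+i}{i}(-z)^i={}_2F_1(-\alpha,\alpha+1;1;z).$$
With $D=z(1-z)\frac{d}{dz}$, the hypergeometric equation reads
\begin{equation}\label{ode}
D^2P_\alpha=-\alpha(\alpha+1)z(1-z)P_\alpha.
\end{equation}
The next lemma is classical.

\begin{lemma}\label{legendre}
Let $0\leq\alpha\leq p-1$. Over $k$, the polynomial $P_\alpha$ has exactly $\min(\alpha,p-1-\alpha)$ roots, all simple and different from $0$ and $1$. Moreover $P_{pN+\alpha}=P_N^pP_\alpha$ for all $N\geq0$.
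\end{lemma}

\begin{proof}
For $i\leq\alpha$, the coefficient of $z^i$ is non-zero exactly when $\alpha+i<p$. This gives the degree. We have $P_\alpha(0)=1$ and $P_\alpha(1)=(-1)^\alpha$. Any other point is at most a simple root, by (\ref{ode}) and because the degree is less than $p$. For the last statement, compare middle coefficients in $g_z^{pN+\alpha}=(g_z^N)^pg_z^\alpha$, using $\alpha<p$.
\end{proof}

The main point is that different Legendre polynomials share few roots.

\begin{lemma}\label{stepanov}
Fix $\varepsilon>0$ and rational numbers $\mu,\nu\in(0,1)$ with $\mu\neq\nu,1-\nu$. For large $p$, choose $\alpha,\beta\in\{0,\dots,p-1\}$ with $\alpha\equiv-\mu$ and $\beta\equiv-\nu\bmod p$. If $p$ is large enough, then $P_\alpha$ and $P_\beta$ have at most $\varepsilon p$ common roots in $k$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Put $F_\nu={}_2F_1(\nu,1-\nu;1;z)\in\mathbb Q[[z]]$. We show, by a standard monodromy argument, that $F_\mu,DF_\mu,F_\nu,DF_\nu$ are algebraically independent over $\mathbb C(z)$.

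The equation of $F_\nu$ has exponents $0,0$ at $z=0$ and at $z=1$, and exponents $\nu,1-\nu$ at infinity. So its monodromies at $0$ and $1$ are non-trivial unipotent matrices whose product has trace $2\cos2\pi\nu\neq2$. In a suitable basis they are $1+E$ and $1-\kappa_\nu E'$, where $E$ and $E'$ are the upper and lower nilpotent matrix units and $\kappa_\nu=2-2\cos2\pi\nu$.

Consider the Zariski closure in $SL_2\times SL_2$ of the joint monodromy group of the two equations. Its Lie algebra contains $(E,E)$ and $(\kappa_\mu E',\kappa_\nu E')$. Bracketing twice gives $(\kappa_\mu E,\kappa_\nu E)$. Since $\kappa_\mu$ and $\kappa_\nu$ are distinct and non-zero, these elements generate $\mathfrak{sl}_2\times\mathfrak{sl}_2$. So the monodromy orbit of $(F_\mu,F_\nu)$ is Zariski dense in the space of pairs of solutions.

A polynomial relation persists under analytic continuation, so it holds for all pairs of solutions. Their initial values at an ordinary point are arbitrary, so the relation is trivial.

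{\bf Step 2.} Fix an even integer $a>4/\varepsilon$. Let $V$ be the space of polynomials $\Phi(z,u,u_1,v,v_1)$ that are homogeneous of degree $a$ in $(u,u_1)$, homogeneous of degree $a$ in $(v,v_1)$, and of degree at most $a^2$ in $z$. Its dimension is $(a+1)^2(a^2+1)>a^4$.

By Step 1, the map $\Phi\mapsto\Phi(z,F_\mu,DF_\mu,F_\nu,DF_\nu)$ is injective on $V$ over $\mathbb Q$. It stays injective modulo $z^B$ for some $B$. For large $p$, a fixed non-zero maximal minor of this map is a unit modulo $p$. Also $P_\alpha\equiv F_\mu$ and $P_\beta\equiv F_\nu$ modulo $(p,z^B)$. So, over $k$,
$$R_\Phi=\Phi(z,P_\alpha,DP_\alpha,P_\beta,DP_\beta)\in k[z]$$
is non-zero for every non-zero $\Phi\in V$.

{\bf Step 3.} Extend $D$ to a derivation by setting $Du=u_1$ and $Du_1=-\alpha(\alpha+1)z(1-z)u$, and likewise for $v,v_1$ with $\beta$. By (\ref{ode}), $R_{D\Phi}=DR_\Phi$. The derivation preserves both homogeneities and raises the degree in $z$ by at most two.

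Put $m=a^2/2$. For $\Phi\in V$ and $0\leq i<m$, the coefficient of $u_1^av_1^a$ in $D^i\Phi$ is a polynomial in $z$ of degree less than $2a^2$. Asking all of these to vanish imposes at most $a^4$ linear conditions, so some non-zero $\Phi\in V$ satisfies them.

At a common root of $P_\alpha$ and $P_\beta$, we then have $D^iR_\Phi=0$ for all $i<m$. The root is not $0$ or $1$, and we may assume $p>m$. So $R_\Phi$ vanishes there to order at least $m$. Since $R_\Phi\neq0$ has degree at most $a^2+2ap$, there are at most $2+4p/a$ common roots. This is at most $\varepsilon p$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Take $p>d$ and put $\rho_j=r_j/2$. Then $1\leq\rho_j\leq b-1$ and $\rho_j\equiv p^j\bmod b$. By (\ref{digit}), $b\alpha_j=p\rho_{j-1}-\rho_j$. Hence
$$\alpha_j\equiv-\rho_j/b\bmod p\qquad\text{and}\qquad\min(\alpha_j,p-1-\alpha_j)>\tfrac pb-1.$$

Fix $e\leq e_0$. For $1\leq j<e$ we have $\rho_j\neq\rho_e,\,b-\rho_e$. Apply Lemma \ref{stepanov} with $\varepsilon=1/b^2$; only finitely many pairs $\mu,\nu$ can arise for a given $b$. For large $p$, at most $(b-2)p/b^2$ roots of $P_{\alpha_e}$ are roots of some $P_{\alpha_j}$ with $j<e$. By Lemma \ref{legendre}, $P_{\alpha_e}$ has more than $\frac pb-1$ roots. So for large $p$ it has a root $z\neq0,1$ that is not shared.

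Let $f=g_z(x^b,y^b)$, a reduced form. Since $bN_j<p^j\leq b(N_j+1)$, we have
$$f^{N_j}\equiv P_{N_j}(z)(xy)^{bN_j}\bmod\m^{[p^j]},\qquad P_{N_j}(z)=\prod_{i=1}^jP_{\alpha_i}(z)^{p^{j-i}}.$$
Thus $\lambda_{e-1}<\fpt(f)\leq\lambda_e$. By Theorem \ref{binary}, $\fpt(f)=\lambda_e$, so $e$ occurs.

If $p^{e_0}\equiv1\bmod b$, then $r_{e_0}=2$, and no later index occurs by Theorem \ref{binary}(b). The value $\frac2d$ is attained by Theorem \ref{divisor}(c).
\end{proof}

\section{The sharp lower bound on the F-pure threshold}

We end with the smallest threshold of a reduced form. Fix $d\geq4$, let $q=p^j$ be the least power of $p$ with $2q>d$, and put $s=\lceil2q/d\rceil$. Then $2\leq s\leq p$ and $N_j=s-1$.

Call $d$ \emph{exceptional} if $d>2p$, both $d$ and $s$ are odd, and $(d-1)s<2q$. In that case $3\leq s\leq p-2$ and $d=\lceil2q/s\rceil$. So there are no exceptional degrees when $p\leq3$, and otherwise there are at most $\frac{p-3}2$ for each $q$.

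\begin{theorem}\label{minimum}
Every reduced form of degree $d\geq4$, in any number $n\geq2$ of variables, has $F$-pure threshold at least
$$
\begin{cases}
\ \dfrac2d&\text{if }ds=2q,\\[3mm]
\ \lambda_{j+1}=\dfrac{ps-\lceil p/d\rceil}{pq}&\text{if }ds=2q+1,\\[3mm]
\ \lambda_j=\dfrac{s-1}{q}&\text{if }ds\geq2q+2.
\end{cases}
$$
Unless $d$ is exceptional, this bound is attained for every $n\geq2$.
\end{theorem}

The inequality is the one predicted to be sharp in \cite[\S8]{SV}; the new content is that it is attained. In most cases we can write down a form that attains it.

\begin{lemma}\label{explicit}
Let $q>1$ be a power of $p$, let $2\leq s\leq p$, and suppose $ds\geq2q+2$. If $s$ is even, $s=p$, or $d$ is even, then some reduced binary form $f$ of degree $d$ satisfies $f^{s-1}\in\m^{[q]}$.
\end{lemma}

\begin{proof}
It is enough to find such a form of degree at most $d$, since we may multiply by general linear forms. If $s=2$, take $x^{q+1}+y^{q+1}$. So we may assume $p$ is odd.

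If $s$ is even, choose $K\in\{d,d-2\}$ prime to $p$, and let $f=(xy)^{(d-K)/2}(x^K+y^K)$. If $s<p$ is odd and $d=2b$, choose $K\in\{b,b-1\}$ prime to $p$, and let $f=(xy)^{b-K}g_z(x^K,y^K)$. Here $z$ is a root of $P_{s-1}$, which exists by Lemma \ref{legendre}. In both cases $f$ is reduced, and the two exponents of each monomial in $f^{s-1}$ differ by at least $d-2$. So the larger exponent is at least $(ds-2)/2\geq q$.

Finally let $s=p$, and put $Q=q/p$, so that $d\geq2Q+1$. Let $w=y^Q$, and let $L$ be the homogenization of the separable additive polynomial $t^Q-t^{Q/p}+t^{Q/p^2}-\dots\pm t$. Then
$$L^p+Lw^{p-1}=x^q\pm xy^{q-1},$$
and $f=y(L^2-w^2)$ is reduced of degree $2Q+1$. Modulo $\m^{[q]}$ we have $w^p\equiv0$ and $L^pw\equiv0$. Therefore
$$(L^2-w^2)^{p-1}=\sum_{i=0}^{p-1}L^{2i}w^{2p-2-2i}\equiv L^{p-1}w^{p-1}+L^{2p-2}\equiv\pm xy^{q-1}L^{p-2}.$$
Multiplying by $y^{p-1}$ gives $f^{p-1}\in\m^{[q]}$.
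\end{proof}

For odd $d<2p$, we find a possibly non-reduced solution by a connectedness argument and then deform it. This needs a version of Theorem \ref{binary}(a) with multiplicities. The exponent vectors in the next lemma are the critical points of Hern\'andez and Teixeira \cite{HT}, and part (a) is a form of Monsky's bound on syzygy gaps \cite{Monsky}.

\begin{lemma}\label{weighted}
Let $\ell_1,\dots,\ell_t$ be pairwise independent linear forms, and let $q>1$ be a power of $p$. Suppose $F=\prod\ell_i^{c_i}$ lies in $\m^{[q]}$, that no proper divisor of $F$ does, and that some $c_i$ is prime to $p$. Put $\sigma=2q-\deg F$.
\begin{enumerate}
\item[(a)] At least $\sigma+2$ of the $c_i$ are prime to $p$.
\item[(b)] The locus in $(\mathbb P^1)^t$ where $\prod\ell_i^{c_i}\in\m^{[q]}$ has codimension $\sigma-1$ at the given point.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimality gives $\sigma\geq1$. Choose coordinates so that $\ell_i=x-z_iy$, and identify $(S/\m^{[q]})_{2q-2}$ with $k$. For $c_i>0$, the map $g\mapsto gF/\ell_i$ is a non-zero linear functional on $S_{\sigma-1}$ that kills the multiples of $\ell_i$. So it is $g\mapsto\gamma_ig(z_i,1)$ for some $\gamma_i\neq0$.

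The derivatives $\partial_xF=\sum c_iF/\ell_i$ and $\partial_yF=-\sum c_iz_iF/\ell_i$ lie in $\m^{[q]}$. Pairing them with monomials gives $\sum_ic_i\gamma_iz_i^a=0$ for $0\leq a\leq\sigma$. Since some $c_i\gamma_i$ is non-zero, (a) follows from the Vandermonde determinant.

The locus in (b) is cut out by pairing $F$ with the $\sigma-1$ monomials of degree $\sigma-2$. As $\partial F/\partial z_i=-c_iyF/\ell_i$, the Jacobian matrix is $(-c_i\gamma_iz_i^a)$ with $0\leq a\leq\sigma-2$. By (a), it has rank $\sigma-1$.
\end{proof}

\begin{lemma}\label{connected}
Let $d$ be odd with $5\leq d<2p$, and put $s=\lceil 2p/d\rceil$. Suppose that either $e=1$, or $e=2$ and $ds=2p+1$. If $r_e\leq d-2$, then $X_{\leq\lambda_e}$ contains a reduced form.
\end{lemma}

\begin{proof}
Write $N=N_e$, $r=r_e$ and $X=X_{\leq\lambda_e}$. Put $a=\lceil p^e/N\rceil$. From $2p^e=dN+r$ and $1\leq r\leq d-2$, we get $\frac d2<a\leq d-1$. Let $\mathcal V$ be the open set of forms with no linear factor of multiplicity $a$ or more.

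{\bf Step 1: $X$ meets $\mathcal V$.} The forms $xg(x^2,y^2)$ of degree $d$ make up a projective space $\Lambda$ of dimension $\frac{d-1}2$. The equations of $X$ correspond to at most $d-3$ consecutive exponents of $x$. On $\Lambda$, only exponents with the parity of $N$ appear. So $X\cap\Lambda$ is defined by at most $\frac{d-3}2$ equations. A subset of $\mathbb P^m$ defined by fewer than $m$ equations of the same degree is connected \cite[Theorem 2.1]{FL}, so $X\cap\Lambda$ is connected.

The forms in $\Lambda$ divisible by $x^a$, and those divisible by $y^a$, are disjoint closed subsets of $X\cap\Lambda$. They contain $x^d$ and $xy^{d-1}$, respectively. So some $f_0\in X\cap\Lambda$ lies in neither. A linear factor of $f_0$ of multiplicity at least $a$ would be unique, hence preserved by $y\mapsto-y$. Since $p$ is odd, it would be $x$ or $y$. Thus $f_0\in\mathcal V$.

{\bf Step 2: the non-reduced forms in $X\cap\mathcal V$ have dimension at most $d-r$.} Let $f=\prod_{i=1}^t\ell_i^{m_i}$ be such a form, with $t\leq d-1$ distinct factors. Choose a divisor $F=\prod\ell_i^{c_i}$ of $f^N$ that is minimal among those lying in $\m^{[p^e]}$. Then $c_i\leq m_iN<p^e$ for all $i$.

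We claim that some $c_i$ is prime to $p$. This is clear if $e=1$. If $e=2$ and $c_i=pc_i'$ for all $i$, then Lemma \ref{weighted}(a) applies to $\prod\ell_i^{c_i'}\in\m^{[p]}$ and gives $\sum(c_i'+1)\geq2p+2$. But $N/p^2<2/d<s/p$, so $c_i'<m_is$. Hence $\sum(c_i'+1)\leq ds=2p+1$, a contradiction.

So Lemma \ref{weighted}(b) applies to $F$, with $\sigma\geq r$. For each of the finitely many choices of $t$, $(m_i)$ and $(c_i)$, the forms $f$ that arise have dimension at most $t-(r-1)\leq d-r$.

By (\ref{count}), a component of $X$ through $f_0$ has dimension at least $d-r+1$. By Step 2, its general member is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
A reduced form restricts to a reduced binary form on a general line, and restriction cannot raise the threshold. Conversely, a binary form keeps its threshold when viewed in more variables. So we may assume $n=2$.

By Theorem \ref{binary}, an index $e$ that occurs has $N_e\geq1$ and $r_e\leq d-2$. The first condition says that $e\geq j$. Also $r_j=d-(ds-2q)$. If $ds=2q$, then $r_e=d$ for all $e\geq j$, so every reduced form has threshold $\frac2d$. If $ds=2q+1$, then $r_j=d-1$, so $e\geq j+1$. This proves the lower bound in all three cases.

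It remains to attain the bound when $ds>2q$ and $d$ is not exceptional. Suppose first that $d$ is odd and $d<2p$, so that $q=p$. If $ds\geq2p+2$, apply Lemma \ref{connected} with $e=1$. If $ds=2p+1$, then $r_2\equiv-p\bmod d$. This residue is not $0$. It is not $-1$ either, since $p\equiv1\bmod d$ would give $d-1=r_1=2$. So $r_2\leq d-2$, and Lemma \ref{connected} applies with $e=2$.

Otherwise $d$ is even, $s$ is even, or $(d-1)s\geq2q$. In each case $ds\geq2q+2$. Lemma \ref{explicit} gives the required form unless $d$ and $s$ are odd and $s<p$. In that last case $(d-1)s$ is even, and it differs from $2q$ because $s$ is odd, prime to $p$ and greater than $1$. So $(d-1)s\geq2q+2$. Apply Lemma \ref{explicit} in degree $d-1$, and multiply by a general linear form.
\end{proof}

\begin{remark}\label{open}
Two questions remain open. The first is whether the bound in Theorem \ref{minimum} is attained in the exceptional degrees, such as $d=17$ for $p=5$. Step 2 of Lemma \ref{connected} does not extend to them, because non-reduced forms can then make up components of $X$ of excess dimension.

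The second is whether every index $e$ with $p\nmid N_e$ that satisfies Theorem \ref{binary}(b) occurs. For $p>d$, this is the question of whether the lists in \cite{HNWZ} are minimal. When $p\gg0$, Corollary \ref{formula} and Theorem \ref{minimum} settle every index at which $r_e$ reaches a new minimum, counting from $e_1$, and Theorem \ref{even} settles the indices up to $e_0$ in even degree. We expect the answer to be yes for $p\gg0$ in general, but we have no proof.
\end{remark}

\end{document}
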